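\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Global existence of null-form wave equations outside moving obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove small data global existence for multiple speed systems of quasilinear wave equations satisfying the null condition outside an obstacle that moves and deforms in a bounded region of $\R^3$. The motion need not be slow or periodic, and it need not settle down. If every trapped ray is red-shifted, and in particular if no ray is trapped, global existence with decay is equivalent to a weak form of linear local energy decay. We verify both hypotheses for motions that are star-shaped in space-time. These include fixed star-shaped obstacles and all uniformly subsonic motions of a pulsating ball in a bounded region.
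\end{abstract}

\maketitle

\section{Introduction}

Metcalfe and Sogge \cite{MS07} proved that multiple speed quasilinear wave equations satisfying the null condition have small global solutions outside a fixed star-shaped obstacle. In this article we allow the obstacle to move for all time, at speeds that may be close to the slowest wave speed. The systems and the smallness condition of \cite{MS07} are covered without change.

Without a boundary, global existence under the null condition is due to Christodoulou \cite{Ch} and Klainerman \cite{Kl}; see Sideris and Tu \cite{ST} for multiple speeds. Exterior problems were treated by Keel, Smith, and Sogge \cite{KSS} for star-shaped obstacles, and by Metcalfe and Sogge \cite{MS05} and Metcalfe, Nakamura, and Sogge \cite{MNS} for obstacles with exponential local energy decay. Katayama and Kubo \cite{KK} gave a proof without the scaling vector field. More recent work deals with Neumann conditions \cite{LY} and with two dimensions \cite{HYY}. In all of these papers the obstacle is at rest. Yang \cite{Y} allowed small time-dependent perturbations of the metric when there is no boundary.

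Linear waves outside moving bodies were studied by Cooper \cite{C} and by Cooper and Strauss \cite{CS}, who obtained decay under star-shapedness and illumination conditions. See Petkov \cite{P} for the periodic theory. A moving boundary can feed energy into a wave, and Popov and Rangelov \cite{PR} showed that the local energy may grow exponentially. We know of no earlier global existence theorem for null-form equations outside a moving obstacle.

Two tools of \cite{MS07} are lost when the obstacle moves. The scaling field costs a factor of $t$ at the boundary, and $\partial_t$ no longer preserves the Dirichlet condition. If $\partial_t$ is replaced by a tangential field, the commutators are of top order and are neither small nor decaying. This reflects the Doppler effect: one reflection can multiply the $N$-th order energy by $C^N$.

Our main step is a Keel-Smith-Sogge (KSS) estimate of arbitrary order that survives this effect, loses no derivatives, and is stable under perturbations that couple the wave speeds. To prove it, we show that the defect measure of each speed obeys its own transport equation up to the boundary. The multiplier is the remainder of a scalar symbol on division by the matrix symbol of the system. We then test the equation against an escape function that takes the Doppler shifts into account.

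Escape functions come from Morawetz, Ralston, and Strauss \cite{MRS}. Defect measures come from G\'erard \cite{G} and Tartar \cite{T}, and their use at a boundary from \cite{GL,BL}. Reducing a local energy estimate to lower order terms by a high frequency argument is in the spirit of \cite{MST}. We also use Morawetz's scaling multiplier \cite{M61} and her argument with Huygens' principle \cite{M66}. As in \cite{KK}, decay is obtained from pointwise estimates that involve only translations and rotations.

We turn to the precise statements. Fix speeds $c_1,\dots,c_D>0$, not necessarily distinct. Put $c_*=\min c_I$, $\Box_c=\partial_t^2-c^2\Delta$, $r=|x|$, and $u'=\partial u=(\partial_tu,\nabla u)$. The obstacle at time $t$ is a nonempty set $\K(t)=\{x:d(t,x)\le0\}$, and $\Omega=\{d>0\}\subset\R^{1+3}$. We assume that $d$ is smooth, that it is bounded together with all its derivatives, and that for some $\delta_0\in(0,1)$
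\begin{equation}\label{i.1}
d=1\ \text{ for } r\ge1,\qquad c_*^2|\nabla d|^2-(\partial_td)^2\ge\delta_0\ \text{ where } |d|<\delta_0 .
\end{equation}
Thus the obstacle stays in the unit ball, which is a matter of scaling, and its normal velocity $v_n=-\partial_td/|\nabla d|$ is uniformly subsonic. The outward unit normal is $n=\nabla d/|\nabla d|$. The \emph{hull} of the motion is the compact set of $C^\infty_{loc}$ limits of time translates of $d$. For a fixed or periodic obstacle it contains only the translates.

With the summation convention, we study
\begin{equation}\label{i.2}
\begin{cases}
\Box_{c_I}u^I=Q^I:=B^{IJ,\alpha\beta}_{K,\gamma}\partial_\gamma u^K\partial_\alpha\partial_\beta u^J+S^{I,\alpha\beta}_{JK}\partial_\alpha u^J\partial_\beta u^K\quad\text{in }\Omega\cap\{t>t_0\},\\
u|_{\partial\Omega}=0,\qquad (u,\partial_tu)|_{t=t_0}=(f,g).
\end{cases}
\end{equation}
The coefficients are real constants with $B^{IJ,\alpha\beta}_{K,\gamma}=B^{JI,\alpha\beta}_{K,\gamma}=B^{IJ,\beta\alpha}_{K,\gamma}$. The null condition is that
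\begin{equation}\label{i.3}
B^{IJ,\alpha\beta}_{K,\gamma}\xi_\alpha\xi_\beta\xi_\gamma=S^{I,\alpha\beta}_{JK}\xi_\alpha\xi_\beta=0\quad\text{if } c_I=c_J=c_K,\ \ \xi_0^2=c_I^2(\xi_1^2+\xi_2^2+\xi_3^2).
\end{equation}
The data are \emph{compatible} if the formal Taylor series of $u$ at $t=t_0$ vanishes to infinite order along $\partial\Omega$.

A \emph{ray of speed $c$} consists of a Lipschitz curve $(t,x(t))$ in $\overline\Omega$ and a nonzero covector $\zeta(t)=(\tau,\xi)$ of bounded variation such that
\[
\tau=-c|\xi|,\qquad \dot x=c\,\xi/|\xi|\ \text{ a.e.},\qquad \dot\zeta=\lambda\,\partial d .
\]
Here $\lambda\ge0$ is a measure carried by the times at which the curve touches $\partial\Omega$. This describes reflected, diffracted and gliding rays at once; compare \cite{MSj}. We consider two conditions on the motion and a speed $c$.

\smallskip
\noindent{\bf (H1)} \emph{Trapped rays are red-shifted.} There are $C,\gamma>0$ such that, for every motion in the hull, a ray that stays in $\{r\le1\}$ during $[t_1,t_2]$ satisfies $|\xi(t_2)|\le Ce^{-\gamma(t_2-t_1)}|\xi(t_1)|$.

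\smallskip
\noindent{\bf (H2)} \emph{Weak local energy decay.} For each $R$ there are $M$, $C$ and $\gamma>0$ with the following property. If $u$ is a smooth solution of $\Box_cu=0$, $u|_{\partial\Omega}=0$, whose data at some time $t_0$ are supported in $\{r\le R\}$, then
\[
\int_{t_0}^{t_0+T}\|u'(t)\|_{L^2(r\le3)}^2\,dt\le CT^{1-\gamma}\sum_{|\alpha|\le M}\|\partial^\alpha u'(t_0)\|_2^2,\qquad T\ge1 .
\]

The frequency of a ray changes at most exponentially in time. Hence (H1) holds if the motion is nontrapping, that is, if the time spent by these rays in the unit ball is bounded.

\begin{theorem}\label{main}
Assume \eqref{i.1} and \eqref{i.3}, and assume (H1) and (H2) for the speeds $c_1,\dots,c_D$. Then there are $N$, $C$ and $\varepsilon_0>0$ such that the following holds for every $t_0$. If $(f,g)$ are smooth and compatible, $f\to0$ at infinity, and
\begin{equation}\label{i.4}
\varepsilon=\sum_{|\alpha|\le N}\|\la x\ra^{|\alpha|}\partial_x^\alpha(\nabla f,g)\|_2\le\varepsilon_0,
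\end{equation}
then \eqref{i.2} has a unique global smooth solution, and
\begin{equation}\label{i.5}
|u|\le C\varepsilon\la t-t_0+r\ra^{-1/2},\qquad |\partial u^I|\le C\varepsilon\la r\ra^{-1}\la c_I(t-t_0)-r\ra^{-1/3}.
\end{equation}
Conversely, if this conclusion holds for the system with $Q=0$, then (H2) holds.
\end{theorem}

The converse is immediate, since \eqref{i.5} gives (H2) with $M=N$ and $\gamma=2/3$. The hypotheses can be checked under an explicit geometric condition.

\begin{theorem}\label{star}
Assume \eqref{i.1}. Suppose that there are $\theta<1$ and bounded $C^1$ functions $x_0(t)\in\R^3$ and $a(t)\ge a_0>0$ such that $|a'|+|x_0'|/c_*\le\theta$ and
\begin{equation}\label{i.6}
|x-x_0(t)|\le\theta c_*a(t),\qquad (x-x_0(t))\cdot n\ge a(t)\,v_n\qquad\text{on }\partial\K(t).
\end{equation}
Then (H1) and (H2) hold for all $c\ge c_*$. In particular, the conclusion of Theorem \ref{main} holds.
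\end{theorem}

Condition \eqref{i.6} says that $\partial\K(t)$ is star-shaped in space-time as seen from the event $(t-a(t),x_0(t))$. Here are three examples.
\begin{itemize}
\item For a fixed star-shaped obstacle, take $x_0=0$ and $a$ a large constant. This recovers the main theorem of \cite{MS07}. (The normalization $f\to0$ is tacit there, through the use of Hardy's inequality.)
\item Any motion with $x\cdot n\ge\rho_0>0$ and $\sup v_n<c_*\rho_0$ is allowed. Take $x_0=0$ and $a=1/(\theta c_*)$ with $\theta$ near $1$.
\item Let $\K(t)$ be the ball with center $x_0(t)$ and radius $R(t)$. Its normal speed is at most $v=\sup(|x_0'|+|R'|)$, and \eqref{i.1} forces $v<c_*$. Taking $a=R/c'$ with $v<c'<c_*$ gives \eqref{i.6}. So for balls nothing is needed beyond \eqref{i.1}.
\end{itemize}

We do not treat obstacles that leave every bounded set, and we do not claim that (H1) is necessary. Indeed, the fixed trapping obstacles of \cite{MS05,MNS} violate it.

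Section 2 contains the energy and KSS estimates. Section 3 contains the decay estimates and the proof of Theorem \ref{star}. Theorem \ref{main} is proved in Section 4.

\section{Energy estimates and Keel-Smith-Sogge estimates}

All constants below are uniform under time translation of the motion, so we take $t_0=0$. Norms are over the part of the indicated set that lies in $\Omega$. We write $z=(t,x)$, $Z=\{\partial,\Omega_{ij}\}$ with $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, and $\Box=\operatorname{diag}(\Box_{c_I})$. The symbol of $\Box_c$ is $p_c=c^2|\xi|^2-\tau^2$. Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$, and $\chi'>0$ in between.

Let $P=\Box+h^{\alpha\beta}\partial_\alpha\partial_\beta$, where the $h^{\alpha\beta}=h^{\beta\alpha}$ are smooth real symmetric $D\times D$ matrices with
\begin{equation}\label{e.1}
|\partial^\alpha h|\le\eta\, m\quad(|\alpha|\le k),\qquad m=\la r\ra^{-4/3}+\la t\ra^{-1}.
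\end{equation}
Here $k\ge1$ is an absolute constant, large enough for the symbolic calculus of operators of fixed order used below. It does not depend on $N$. The constant $\eta$ is small, and it may depend on $N$.

In this section $u$ is real and smooth for $0\le t\le T$, and it vanishes on $\partial\Omega$ and for large $r$. Since $\K(t)$ contains a ball of fixed radius, $\|u\|_{L^2(r\le R)}\lesssim_R\|\nabla u\|_{L^2(r\le R)}$. We use this without comment. Let $\|\cdot\|$ be the space-time $L^2$ norm over $0\le t\le T$, and let $\ell=\log(2+T)$. With all sums over $|\alpha|\le N$, set
\begin{gather*}
\N_N(T)^2=\sum\Big(\sup_{t\le T}\|Z^\alpha u'(t)\|_2^2+\|\la r\ra^{-2/3}Z^\alpha u'\|^2+\ell^{-1}\|\la r\ra^{-1/2}Z^\alpha u'\|^2\Big),\\
E_N(t)=\sum\|\partial^\alpha u'(t)\|_2,\qquad \Lambda_N(T)=\|u\|_{H^{N+1}([0,T]\times\{r\le3\})},\\
I_N=\sum\|Z^\alpha u'(0)\|_2,\qquad \F_N=\sum\|m^{-1/2}PZ^\alpha u\|,\qquad \G_N=\sum\|m^{1/2}Z^\alpha u'\| .
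\end{gather*}
The admissible errors are collected in
\[
\E_N=I_N^2+\F_N^2+(\F_N+\eta\G_N)\G_N .
\]

\subsection{Energy estimate}
Let $Y=\partial_t+W\cdot\nabla$ with $W=-\phi(d)\,\partial_td\,\nabla d/|\nabla d|^2$. Here $0\le\phi\le1$, $\phi\in C_0^\infty((-\delta_0,\delta_0))$, and $\phi=1$ on $[-\delta_0/2,\delta_0/2]$. Then $Yd=0$ near $\partial\Omega$, $Y=\partial_t$ for $r\ge1$, and $\sup|W|<c_*$. Hence $y=\tau+W\cdot\xi$ satisfies $|y|\approx|\zeta|$ near each cone $p_c=0$ with $c\ge c_*$, and it has the sign of $\tau$ there.

\begin{lemma}\label{L.energy}
If $0\le t_2-t_1\le L$, then
\begin{equation}\label{e.2}
E_N(t_2)\le C_L\Big(E_N(t_1)+\sum_{|\alpha|\le N}\|P\partial^\alpha u\|_{L^2(t_1\le t\le t_2)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $j\le N$ the function $w=Y^ju$ vanishes on $\partial\Omega$. Writing $Y^j$ in terms of the $\partial^\alpha$, we get $\|Pw(t)\|_2\lesssim E_N(t)+\sum_{|\alpha|\le N}\|P\partial^\alpha u(t)\|_2$. By the symmetry of $h$, $Pw\cdot Yw$ is a divergence up to $O(|w'|^2)$. Its energy density is comparable to $|w'|^2$. Its flux through $\partial\Omega$ is a multiple of $Yd$, and so vanishes.

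Up to first order terms and terms with a factor $Y$, $\Box_c$ equals the uniformly elliptic operator $-c^2\Delta+(W\cdot\nabla)^2$. Elliptic regularity on a time slice, with the terms containing $h$ absorbed, therefore gives
\[
E_N(t)\lesssim\sum_{j\le N}\|(Y^ju)'(t)\|_2+\sum_{|\alpha|\le N-1}\|P\partial^\alpha u(t)\|_2 .
\]
We bound the last sum by integrating along $Y$, using that $|\partial P\partial^\alpha u|\lesssim\sum_{|\beta|\le N}(|P\partial^\beta u|+|\partial^\beta u'|)$. Gronwall's inequality completes the proof.
\end{proof}

Applying \eqref{e.2} to a cutoff of $u$, we get for $t\ge1$ and $U=[t-1,t]\times\{r\le3\}$
\begin{equation}\label{e.3}
\sum_{|\alpha|\le N+1}\|\partial^\alpha u(t)\|_{L^2(r\le2)}\lesssim\|u\|_{H^{N+1}(U)}+\sum_{|\alpha|\le N}\|P\partial^\alpha u\|_{L^2(U)} .
\end{equation}

\subsection{Estimates away from the obstacle}
We use the energy and KSS estimates of \cite[\S2]{MS07} (see also \cite{MS06}), with the unit ball as obstacle. They state that if $w$ vanishes for $r\le1$ and for large $r$, then
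\begin{multline}\label{e.4}
\sup_{t\le T}\|w'(t)\|_2^2+\|\la r\ra^{-2/3}w'\|^2+\ell^{-1}\|\la r\ra^{-1/2}w'\|^2\\
\lesssim\|w'(0)\|_2^2+\int_0^T\!\!\int\Big(|w'|+\frac{|w|}r\Big)\Big(|Pw|+\Big(|\partial h|+\frac{|h|}r\Big)|w'|\Big)\,dx\,dt .
\end{multline}
For such $w$, Hardy's inequality gives $\|m^{1/2}w/r\|\lesssim\|m^{1/2}w'\|$. Take $w=\chi(r)Z^\alpha u$. The commutator $[P,\chi]$ contributes $O(\Lambda_N^2)$. Using \eqref{e.2} and \eqref{e.3} for $r\le2$, we obtain for every $N\ge0$
\begin{equation}\label{e.5}
\N_N(T)^2\lesssim\E_N+\Lambda_N(T)^2 .
\end{equation}

It remains to bound $\Lambda_N$. From now on $N\ge2$. We first estimate the waves that travel toward the obstacle.

Put $\omega=-\operatorname{sgn}(\tau)\,\xi/|\xi|$, which is the direction of propagation, and put $g=-x\cdot\omega$. Let $0\le\psi(\zeta)\le1$ be a symbol of order zero that is supported where $|\tau|\approx|\xi|\gtrsim1$ and equals $1$ for large $\zeta$ near the cones. Let $\beta(x,\omega)$ be smooth, compactly supported in $\{5<g<6,\ r<8\}$, and equal to $1$ on $\{g=11/2,\ r\le7\}$. Let $\B$ be the Weyl quantization of $\tau\psi\beta$. Lower order errors are measured by
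\[
\cL_j=\sum_{|\alpha|\le j}\|\varpi^{1/2}\partial^\alpha u'\|,\qquad \varpi=\la r\ra^{-1}+\la t-T\ra^{-2}.
\]
Note that $\cL_j^2\lesssim\ell\,\N_j^2$.

\begin{lemma}\label{L.in}
Let $T\ge5$, $\vartheta=\chi(T-t)$, and $v=\varphi\,\partial_t^Nu$ with $\varphi=\chi(2t)\chi(4T-4t)\chi(r-1)$. Then
\[
\|\vartheta\B v\|_{L^2(\R^4)}^2\lesssim(\F_N+\eta\G_N)\G_N+(I_N+\F_N)\N_N+\cL_N\cL_{N-1}.
\]
\end{lemma}

\begin{proof}
We use the calculus of \cite[Ch.~18]{H} for the metric $dz^2+d\zeta^2/\la\zeta\ra^2$, for which $m$, $\varpi$ and $\la t\ra$ are admissible weights. After multiplying $h$ by a cutoff equal to $1$ near $\operatorname{supp}v$, we may assume that \eqref{e.1} holds on $\R^4$.

Let $b=\chi(4g/r)\chi(g-4)$. It is supported in $r\ge5$, and its derivatives in $x$ are $O(1/r)$. We have $\omega\cdot\nabla g=-1$ and $\omega\cdot\nabla(g/r)=-(1-g^2/r^2)/r\le0$. Thus $\omega\cdot\nabla b\le0$, with strict inequality on $\operatorname{supp}\beta$. For $a=\vartheta\tau\psi b$ and each speed $c$,
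\[
H_{p_c}a=-2\psi\big(\tau^2\vartheta'b+c^2|\tau||\xi|\,\vartheta\,\omega\cdot\nabla b\big)\gtrsim(\vartheta\tau\psi\beta)^2 .
\]
The left side is a symbol of weight $\varpi\la\zeta\ra^2$. Let $\A$ be the Weyl quantization of $a$. The sharp G\aa rding inequality gives
\[
\|\vartheta\B v\|^2_{L^2(\R^4)}\lesssim|\la i[\Box,\A]v,v\ra|+\|\varpi^{1/2}v\|_{H^{1/2}}^2,
\]
and the last term is $O(\cL_N\cL_{N-1})$.

The operator $\tilde P=\Box+\partial_\alpha h^{\alpha\beta}\partial_\beta$ is symmetric, so $\la i[\tilde P,\A]v,v\ra=2\operatorname{Im}\la\tilde Pv,\A v\ra$. Since $\A$ is scalar, $[h,\A]$ has order zero and weight $\eta m$. Hence the terms with $h$ in the commutator are $O(\eta\G_N^2)$. Finally,
\[
\tilde Pv=\varphi P\partial_t^Nu+O(\eta m|v'|)+[P,\varphi]\partial_t^Nu .
\]
Paired with $\A v$, the first two terms give $O((\F_N+\eta\G_N)\G_N)$. By \eqref{e.2}, the part of the third term in $t\le1$ gives $O((I_N+\F_N)\N_N)$. The rest of it lies in $\{r\le3\}\cup\{t\ge T-1/2\}$. There $\varpi\approx1$, and this set is at a fixed distance from $\operatorname{supp}a$. So it gives $O(\cL_N\cL_{N-1})$.
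\end{proof}

\subsection{Estimates near the obstacle}
We first turn (H1) into an escape function.

\begin{lemma}\label{L.escape}
Assume (H1) for a speed $c\ge c_*$. There is a constant $C$ such that every motion in the hull admits a smooth function $G(z,\zeta)$, homogeneous of degree $2N+1$ in $\zeta\ne0$, with $0\le G\le C|\zeta|^{2N+1}$ and
\begin{align}
(\partial_t+c\,\omega\cdot\nabla)G&\le-\tfrac12|\zeta|^{2N+1}&&\text{if } z\in\overline\Omega,\ r\le4,\ \tau=-c|\xi|,\label{e.6}\\
G(z,\zeta+\lambda\partial d)&\le G(z,\zeta)&&\text{if } z\in\partial\Omega,\ \lambda\ge0 .\label{e.7}
\end{align}
In \eqref{e.7}, both covectors are assumed to lie in a small conic neighborhood of $\{\tau=-c|\xi|\}$.
\end{lemma}

\begin{proof}
Call $(z,\zeta)$ a $\delta$-state if $d(z)>-\delta$, $r<5$, and $|\tau+c|\xi||<\delta|\xi|$. A \emph{$\delta$-ray} is a finite succession of moves of the following two kinds through $\delta$-states.
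\begin{itemize}
\item In a \emph{flight}, $\zeta$ is fixed and $z$ has constant velocity $(1,V)$ with $|V-c\omega|<\delta$.
\item In a \emph{kick}, $z$ is fixed, $|d(z)|<\delta$, and $\zeta$ becomes $\zeta+\lambda(\partial d+e)$ with $\lambda\ge0$ and $|e|<\delta$.
\end{itemize}

On $\delta$-states $|y|\approx|\zeta|$. Let $y_1=c^2\nabla d\cdot\xi-\tau\partial_td$. During flights, $y$ and $y_1$ change at rate $O(|\zeta|)$. For small $\delta$, a kick changes $y$ by $O(\delta\lambda)$, and by \eqref{i.1} it increases $y_1$ by at least $\delta_0\lambda/2$. Thus on a $\delta$-ray of duration at most $L$ we have $\sum\lambda\le C_L\sup|\zeta|$, and
\[
|y(t_2)-y(t_1)|\le C\int_{t_1}^{t_2}|y|\,dt+C_L\delta\sup|y| .
\]
By Gronwall's inequality, if $\delta$ is small in terms of $L$, then $|\zeta|$ stays comparable to its initial value and $\zeta$ has uniformly bounded variation.

Now take $\delta_j$-rays of duration $L$, with $\delta_j\to0$, for any motions in the hull. Translate them to start at $t=0$, and normalize so that $|y(0)|=1$. By the theorems of Arzel\`a-Ascoli and Helly, a subsequence converges to a ray in $\{r\le5\}$ of a motion in the hull, and $y$ converges uniformly. A ray is straight outside the unit ball. So by (H1) we can fix $L$ such that $|y(L)|\le1/4$ for every such limit. Consequently there is a $\delta>0$, the same for the whole hull, such that $|y|$ is at least halved along every $\delta$-ray of duration $L$.

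For this $\delta$, let $\Theta(z,\zeta)$ be the supremum of $\int|\zeta(t)|^{2N+1}dt$ over the $\delta$-rays that start at $(z,\zeta)$, and let $\Theta=0$ if there are none. Summing a geometric series gives $\Theta\le C|\zeta|^{2N+1}$. The function $\Theta$ is homogeneous. It is lower semicontinuous, because a small perturbation of a $\delta$-ray is a $\delta$-ray.

Let $G(z,\zeta)$ be the average of $\Theta(z+e,\mathsf M\zeta)$ against a smooth probability density on pairs $(e,\mathsf M)\in\R^4\times GL_4(\R)$, supported within $o(\delta)$ of $(0,\mathrm{Id})$. Then $G$ is smooth. The map $(z,\zeta)\mapsto(z+e,\mathsf M\zeta)$ takes a short exact flight in \eqref{e.6}, or a jump in \eqref{e.7}, to an allowed move. That move can be placed in front of any $\delta$-ray starting at its endpoint. This gives \eqref{e.6} and \eqref{e.7}.
\end{proof}

The next lemma concerns one motion and a bounded cylinder $U$. Measures live on the cosphere bundle over the interior of $U$, including the points of $\partial\Omega$, and are paired with homogeneous functions of degree $2N+2$.

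\begin{lemma}\label{L.transport}
Let $u_j$ be real, smooth, bounded in $H^{N+1}(U)$, and zero on $\partial\Omega$. Suppose that $u_j\to0$ in $H^N$, that $h_j\to0$ in $C^k$, and that $P_j\partial^\alpha u_j\to0$ in $L^2$ for $|\alpha|\le N$. Along a subsequence, there are even measures $\mu_I\ge0$, carried by $\{p_{c_I}=0\}$, such that
\begin{equation}\label{e.8}
\la\operatorname{Op}(b)1_\Omega\partial^\alpha u^I_j,1_\Omega\partial^\beta u^I_j\ra\to\la\mu_I,b\,\zeta^{\alpha+\beta}\ra,\qquad|\alpha|=|\beta|=N+1,
\end{equation}
for symbols $b$ of order zero with compact support in $z$. Let $\mu^c=\sum_{c_I=c}\mu_I$. If $G$ is real, smooth, homogeneous of degree $2N+1$, compactly supported in $z$, and satisfies \eqref{e.7}, then
\begin{equation}\label{e.9}
\la\mu^c,1_{\tau<0}H_{p_c}G\ra\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We often omit the index $j$. Near a boundary point we use coordinates $(z',s)$ with $s=d$ and unit Jacobian, and dual variables $(\zeta',\sigma)$. The symbol of $P$ is $\mathbf p=\mathbf p_2\sigma^2+\mathbf p_1\sigma+\mathbf p_0$. Its coefficients are real symmetric matrices, and $\mathbf p_2>0$ by \eqref{i.1}. Let $\A=\A_0+\A_1D_s$, where $\A_0,\A_1$ are tangential operators of orders $1,0$ supported in the chart. If $v|_{s=0}=0$, integration by parts gives
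\begin{equation}\label{e.10}
2\operatorname{Im}\la Pv,\A v\ra=\la i(P^*\A-\A^*P)v,v\ra+\la\mathbf p_2\A_1D_sv,D_sv\ra_{s=0}.
\end{equation}

\emph{Step 1: the measures.} Apply \eqref{e.10}, with $\A$ a cutoff times $D_s$, to the tangential derivatives of $u_j$ of order at most $N$. This bounds the traces of their normal derivatives in $L^2_{loc}$. For $|\beta|\le N-1$, $P_j\partial^\beta u_j$ is bounded in $H^1$, so its trace is bounded. Since $\mathbf p_2$ is invertible, induction on the number of normal derivatives bounds the traces of all $\partial^\alpha u_j$ with $|\alpha|\le N+1$.

Put $V_\alpha=1_\Omega\partial^\alpha u_j$. For $|\beta|=N$, consider
\[
\partial_aV_{\beta+e_b}-\partial_bV_{\beta+e_a},\qquad \partial_tV^I_{\beta+e_0}-c_I^2\sum_{i=1}^3\partial_iV^I_{\beta+e_i}.
\]
Each is a single layer on $\partial\Omega$ with density bounded in $L^2_{loc}$, plus terms that tend to zero in $H^{-1}_{loc}$. So each is precompact in $H^{-1}_{loc}$. By the localization principle \cite{G,T}, the symbols of these first order relations annihilate the matrix defect measure of $(V^I_\alpha)_{|\alpha|=N+1}$. This gives \eqref{e.8} and the support property. The cones avoid $\zeta'=0$, so \eqref{e.8} also computes limits that involve tangential operators.

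Let $v=Y^Nu_j$. Then $v|_{s=0}=0$, and $D_s^iv$ is locally bounded in $L^2_sH^{1-i}_{z'}$ for $i\le3$, as $N\ge2$. The traces of $D_sv$ tend weakly to zero. Let $\nu_I\ge0$ be the defect measure of the trace of $p_{c_I}(\partial d)^{1/2}D_sv^I$.

\emph{Step 2: the transport identity.} Let $a(z,\zeta',\sigma)$ be a real scalar polynomial in $\sigma$, of any degree. Assume that it is homogeneous of degree one in $\zeta$, with smooth coefficients supported in the chart. Let $\mathbf q$ be the polynomial part of $a\mathbf p^{-1}$ at $\sigma=\infty$. It is a symmetric matrix. The remainder $\mathbf a=a-\mathbf q\mathbf p$ has degree at most one in $\sigma$, and
\[
\mathbf p\mathbf a=a\mathbf p-\mathbf p\mathbf q\mathbf p\quad\text{is symmetric.}
\]
Let $\A$ have symbol $\mathbf a$. Then the third order part of $P^*\A-\A^*P$ cancels, and this operator equals $\sum_{i\le3}C_iD_s^i$ with $C_i$ tangential of order $2-i$. The operators $C_i$, $\A_0$, $\A_1$ differ from their values at $h=0$ by $O(\|h\|_{C^k})$ in the corresponding operator norms. Also $Pv=[\Box,Y^N]u_j+o(1)$ in $L^2$. By Step 1, we may therefore put $h=0$ in the operators when we pass to the limit in \eqref{e.10}.

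For $h=0$ the matrix $\mathbf a$ is diagonal. Its $I$-th entry is the remainder $a_{I,0}+a_{I,1}\sigma$ of $a$ modulo $p=p_{c_I}$. Thus
\[
a_{I,1}=\frac{a(\sigma_+)-a(\sigma_-)}{\sigma_+-\sigma_-},
\]
where $\sigma_\pm$ are the roots of $p$. At a double root this means $\partial_\sigma a$. On $\{p=0\}$, the $I$-th entry of the symbol of $i(\Box\A-\A^*\Box)$ is $H_pa$, and that of $[\Box,Y^N]$ is $-iN(H_py/y)(iy)^N$. So the left side of \eqref{e.10} tends to $-2N\sum_I\la\mu_I,y^{2N-1}aH_{p_{c_I}}y\ra$, and we obtain
\begin{equation}\label{e.11}
\sum_I\la\mu_I,H_{p_{c_I}}(y^{2N}a)\ra+\sum_I\la\nu_I,a_{I,1}\ra=0 .
\end{equation}
If $a$ is any smooth real symbol of degree one supported inside $\Omega$, the same computation with $\A=\operatorname{Op}(a)$ gives \eqref{e.11} without the boundary term.

\emph{Step 3: $\nu_I$ is carried by the set where $p_{c_I}$ has real roots.} Fix $(z',\zeta')$, and let $\mathcal I$ be the set of $I$ for which the roots there are not real. The product $\Pi=\prod_{I\notin\mathcal I}p_{c_I}$ does not vanish at these roots. By interpolation, there is a real polynomial $e(\sigma)$ such that $\Pi e=\sigma$ at all of them. Extend $\Pi e$ to a homogeneous symbol that is divisible by $\Pi$, and multiply it by a nonnegative cutoff in $(z,\zeta')$ with small support. Call the result $a$.

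The terms of \eqref{e.11} with $I\notin\mathcal I$ vanish, since $p_{c_I}$ divides $a$. For $I\in\mathcal I$, the measure $\mu_I$ vanishes on $\operatorname{supp}a$, and $a_{I,1}$ is a positive multiple of the cutoff. Hence these $\nu_I$ vanish near $(z',\zeta')$.

\emph{Step 4: conclusion.} By Step 3, both sums in \eqref{e.11} are continuous in the $C^1$ norm of $a$ on a fixed compact set $\{|\zeta'|=1,\ |\sigma|\le C\}$ of real covectors. By Weierstrass approximation in $\sigma$, \eqref{e.11} holds for all smooth real $a$ of degree one supported in the chart.

Take $a=y^{-2N}G$, multiplied by a partition of unity in $z$ and by a conic cutoff. The cutoff equals $1$ near $\{\tau=-c|\xi|\}$ and vanishes near all the other half cones. On $\partial\Omega$, $y$ does not depend on $\sigma$, so two real roots of $p_c$ lie on the same half cone. By \eqref{e.7}, $a_{I,1}\le0$ when $c_I=c$, and $a_{I,1}=0$ otherwise. Summing over the partition gives \eqref{e.9}.
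\end{proof}

For $L\ge2+12/c_*$ and $t_1\in\R$, let
\[
U_0=[t_1,t_1+L]\times\{r\le3\},\qquad U=[t_1-2L,t_1+L+2]\times\{r\le10\}.
\]
Let $\varphi_U$ be a cutoff, depending on $t_1$ only by translation, that is supported in the interior of $U\cap\{r\ge4\}$ and equals $1$ on $[t_1-3L/2,t_1+L+1]\times\{5\le r\le8\}$.

\begin{lemma}\label{L.local}
Assume (H1) for $c_1,\dots,c_D$. For each $\kappa>0$ there are $L$, $\eta$ and $C$, independent of $t_1$, such that if $\|h\|_{C^k(U)}\le\eta$, then
\begin{multline*}
\|u\|^2_{H^{N+1}(U_0)}\le\kappa\|u\|^2_{H^{N+1}(U)}\\
+C\Big(\|u\|^2_{H^N(U)}+\sum_{|\alpha|\le N}\|P\partial^\alpha u\|^2_{L^2(U)}+\|\B(\varphi_U\partial_t^Nu)\|^2_{L^2(\R^4)}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Suppose that for some $L$ no $\eta$ and $C$ work. Then there are times $t_1=t_{1,j}$, perturbations $h_j\to0$, and functions $u_j$ with $\|u_j\|_{H^{N+1}(U)}=1$ and $\|u_j\|^2_{H^{N+1}(U_0)}\ge\kappa$, for which the terms in parentheses tend to zero. Translate so that $t_1=0$. Along a subsequence, the translated motions converge to a motion in the hull. Pull back to the limit domain by diffeomorphisms that preserve $t$, equal the identity for $r\ge1$, and tend to the identity in $C^\infty(U)$. This changes $h_j$ by a symmetric term that is $o(1)$ in $C^k$, and it adds $o(1)$ in $L^2$ to $P_j\partial^\alpha u_j$. So Lemma \ref{L.transport} applies. The total mass of each $\mu^c$ is bounded independently of $L$.

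By \eqref{e.9} applied to $\pm G$, $\mu^c$ is invariant under the flow of $H_{p_c}$ in $r>1$. It vanishes where $\varphi_U\beta\ne0$. Consider a point with $3\le r\le4$, $-L\le t\le L+1$ and $x\cdot\omega\le0$. Flowing backward for a time at most $6/c\le L/2$, we stay in $r\ge3$ and reach $\{g=11/2,\ r\le7\}$. Hence such points are not in $\operatorname{supp}\mu^c$.

Choose $\vartheta(t)\ge0$ supported in $(-L,L+1)$ and equal to $1$ on $[0,L]$, with $\vartheta'\le2/L$. Let $\chi_0=1-\chi(r-2)$. We have just shown that $\vartheta\,\omega\cdot\nabla\chi_0\le0$ on $\operatorname{supp}\mu^c$. Apply \eqref{e.9} to $\vartheta\chi_0G$, with $G$ from Lemma \ref{L.escape}. On $\{\tau=-c|\xi|\}$ we have $H_{p_c}=2|\tau|(\partial_t+c\,\omega\cdot\nabla)$. Therefore
\[
\tfrac12\la\mu^c,1_{\tau<0}\vartheta\chi_0|\tau||\zeta|^{2N+1}\ra\le\la\mu^c,1_{\tau<0}\vartheta'\chi_0|\tau|G\ra\le C/L .
\]
Since $\mu^c$ is even, \eqref{e.8} gives $\kappa\le C'/L$, with $C'$ independent of $L$. So the lemma holds for any $L>C'/\kappa$.
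\end{proof}

\subsection{Main $L^2$ estimate}

\begin{theorem}\label{T.L2}
Assume (H1) for $c_1,\dots,c_D$, and let $N\ge2$. If $\eta$ in \eqref{e.1} is sufficiently small, then, uniformly in $T\ge1$,
\begin{equation}\label{e.12}
\N_N(T)^2\lesssim\E_N+\ell^{2N}\N_0(T)^2 .
\end{equation}
\end{theorem}

\begin{proof}
For $T\le5$ this follows from \eqref{e.2} and \eqref{e.5}. For $T\ge5$, use \eqref{e.5} at time $T$, then \eqref{e.2} on $[T-4,T]$, then \eqref{e.5} at time $T-4$. This gives
\begin{equation}\label{e.13}
\N_N(T)^2\lesssim\E_N+\Lambda_N(T-4)^2 .
\end{equation}
Apply Lemma \ref{L.local} with $t_1=T-4-jL$, $j=1,2,\dots$, for as long as $t_1-2L\ge1$. The remaining initial interval has length at most $3L+1$ and is handled by \eqref{e.2}.

Each point lies in at most five of the sets $U$. In the notation of Lemma \ref{L.in}, $\varphi=\vartheta=1$ on $\operatorname{supp}\varphi_U$. Hence $\B(\varphi_U\partial_t^Nu)=\varphi_U\vartheta\B v+[\B,\varphi_U]v$. The commutator has order zero and weight $\la t-t_1\ra^{-1}\la r\ra^{-1}$, so the squares of these terms sum to $O(\cL_{N-1}^2)$. By Lemma \ref{L.in},
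\[
\Lambda_N(T-4)^2\le C\kappa\N_N^2+C_\kappa\big(\E_N+(I_N+\F_N)\N_N+\cL_N\cL_{N-1}\big),
\]
where $C$ does not depend on $\kappa$. Interpolation on unit cubes and H\"older's inequality give
\[
\cL_N\cL_{N-1}\lesssim\cL_N^{2-1/N}\cL_0^{1/N}\lesssim\ell\,\N_N^{2-1/N}\N_0^{1/N}.
\]
Insert these bounds in \eqref{e.13}, fix $\kappa$ small, and apply Young's inequality.
\end{proof}

\section{Decay estimates}

\subsection{Local energy decay}
We first upgrade the weak decay in (H2).

\begin{lemma}\label{L.led}
Assume (H1) and (H2) for a speed $c$. There is an $M\ge2$ with the following property. Let $w$ be smooth for $0\le t\le T$ and vanish on $\partial\Omega$. Suppose that its data and $\Box_cw$ are supported in $r\le2$, that $E_M[w](0)\le1$, and that $|\partial^\alpha\Box_cw|\le\la t\ra^{-1/2}$ for $|\alpha|\le M$. Then $|w|+|w'|\lesssim\la t\ra^{-1/2}$ for $r\le2$.
\end{lemma}

\begin{proof}
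Let $R=7+2c$, and take $M\ge2$ and $\gamma\le1$ as in (H2). Let $u$ solve the homogeneous Dirichlet problem with data supported in $r\le R$ and $E_M(0)\le1$. By (H2) and \eqref{e.5} with $h=0$, we have $\N_0(T)^2\lesssim T^{1-\gamma}$. By \eqref{e.12}, $\Lambda_M(T)^2\lesssim T^{1-\gamma}\ell^{2M}$. So, given $\kappa>0$, there is a $T_1$, independent of $u$, such that
\[
\|u\|_{H^{M+1}([t_1,t_2]\times\{r\le3\})}\le\kappa
\]
for some interval $[t_1,t_2]\subset[(R+2)/c,T_1]$ of length $1+4/c$.

Let $v$ be the forward solution in $\R^{1+3}$ of $\Box_cv=\chi(t-t_1+1)[\Box_c,\chi(r)]u$. Then $\chi(r)u-v$ is generated by the data and by a source in $\{r\le2,\ t\le t_1+1\}$. By Huygens' principle it vanishes for $r\le2$, $t\ge t_2$. Thus for $t\ge t_2$ the function $\tilde u=(1-\chi(r))u+v$ solves the homogeneous Dirichlet problem and equals $u$ in $r\le2$. Its data at time $t_2$ are supported in $r\le R$. By \eqref{e.3} and the free energy inequality, $E_M[\tilde u](t_2)\le C\kappa\le1/2$ if $\kappa$ is small.

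We iterate this, using \eqref{e.2} between the steps. It follows that $\|u(t)\|_{H^{M+1}(r\le2)}$ decays exponentially, uniformly in the initial time.

Now split $\Box_cw$ by a smooth partition of unity into pieces supported in time intervals of length $2$. Bound the solution generated by each piece by \eqref{e.2} while its source acts, and by the exponential decay afterward. Summation gives $\|w(t)\|_{H^{M+1}(r\le2)}\lesssim\la t\ra^{-1/2}$, and Sobolev's lemma finishes the proof.
\end{proof}

\subsection{Star-shaped motions}
Here we prove Theorem \ref{star}. Fix $c\ge c_*$.

We start with (H1). Every motion in the hull satisfies \eqref{i.6} with Lipschitz functions $a$ and $x_0$. Along a ray, let
\[
\Phi=-a\tau-(x-x_0)\cdot\xi=|\xi|\big(ca-(x-x_0)\cdot\omega\big).
\]
By \eqref{i.6}, $a\,\partial_td+(x-x_0)\cdot\nabla d\ge0$ on $\partial\Omega$. Hence, in the sense of measures,
\[
\dot\Phi\le|\xi|(ca'-c+x_0'\cdot\omega)\le-c(1-\theta)|\xi| .
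\]
In the unit ball $|\Phi|\lesssim|\xi|$, so $e^{\gamma t}\Phi$ is nonincreasing for some $\gamma>0$. At points of $\partial\Omega$ we have $\Phi\approx|\xi|$, by \eqref{i.6}. This proves (H1) between the first and last contacts with the boundary. Before and after them the ray is straight and spends a bounded time in the ball. A single jump changes $|\xi|$ by a bounded factor, since it preserves $y$. Thus (H1) holds.

For (H2) we use the scaling field with a moving center. The function $s\mapsto c(t-s+a(s))-|x-x_0(s)|$ decreases at rate at least $c(1-\theta)$. Let $s_*(t,x)$ be its zero, and put
\[
s=\min(t,s_*),\qquad X=(X^0,X')=\big(t-s+a(s),\ x-x_0(s)\big),\qquad V=X'/X^0 .
\]
In the inner region $|x-x_0(t)|<ca(t)$ we have $s=t$. By \eqref{i.6}, this region contains a collar $\{0\le d\le d_0\}$. In the outer region $|V|=c$, and $\partial s$ is a positive multiple of $(c,-V/c)$. In both regions $X^0\ge a_0$.

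Let $u$ be as in (H2), with $t_0=0$. Put $\pi=(u_t,-c^2\nabla u)$ and $\mathcal T^\alpha_\beta=\pi^\alpha\partial_\beta u-\frac12\delta^\alpha_\beta\,\pi^\gamma\partial_\gamma u$. Consider the current $J^\alpha=\mathcal T^\alpha_\beta X^\beta+u\pi^\alpha$. We have $\partial_\alpha X^\beta=\delta^\beta_\alpha-\Gamma^\beta\partial_\alpha s$, where $\Gamma=(1-a'(s),x_0'(s))$ is uniformly timelike and future directed. Therefore
\[
\partial_\alpha J^\alpha=-\mathcal T^\alpha_\beta\,\Gamma^\beta\,\partial_\alpha s .
\]
In the outer region this is nonpositive, by the dominant energy condition. In the inner region it is at most $-\frac12(1-\theta)(u_t^2+c^2|\nabla u|^2)$. On $\partial\Omega$ we have $\partial u=\lambda\,\partial d$ for a scalar $\lambda$, and
\[
J^\alpha\partial_\alpha d=-\tfrac12\lambda^2p_c(\partial d)\,Xd\le0 .
\]
Completing the square and integrating $-uV\cdot\nabla u$ by parts, we find
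\begin{multline*}
\int J^0dx=\int\frac{X^0}2\Big[\Big(u_t+V\cdot\nabla u+\frac u{X^0}\Big)^2+c^2|\nabla u|^2-(V\cdot\nabla u)^2\Big]dx\\
+\frac12\int\Big(\operatorname{div}V-\frac1{X^0}\Big)u^2\,dx .
\end{multline*}
In the inner region $\operatorname{div}V=3/X^0$. In the outer region $\nabla s$ is parallel to $X'$, so $\operatorname{div}V=2c/|X'|=2/X^0$. Hence $\int J^0dx\ge0$, and the divergence theorem gives
\[
\int_0^\infty\!\!\int_{0<d<d_0}|u'|^2\,dx\,dt\lesssim\int J^0(0,x)\,dx\lesssim_R\|u'(0)\|_2^2 .
\]
Finally, $\chi(2d/d_0)u$ solves a wave equation in $\R^{1+3}$ whose source is supported in the collar. Poincar\'e's inequality in the collar bounds this source in $L^2_{t,x}$. Huygens' principle and the energy inequality then extend the last estimate to $r\le3$. This is (H2) with $M=0$ and $\gamma=1$. \qed

\subsection{Pointwise estimates}
Let $q_I=\la c_It-r\ra$ and $\delta=1/100$. The nonlinearity will be bounded by
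\[
H_I=\la t+r\ra^{2\delta}\la r\ra^{-2}\Big(\la t+r\ra^{-1/3}q_I^{-1/3}+\sum_{c_J\ne c_I}q_J^{-2/3}\Big).
\]
Given a point $(t,r)$, let $\gamma_-$ and $\gamma_+$ be the segments of slopes $-c_I$ and $+c_I$ that run backward in time from it until they leave the quadrant $\{t\ge0,\ r\ge0\}$.

\begin{lemma}\label{L.char}
We have $\int_{\gamma_-}rH_I\lesssim\la t+r\ra^{-1/2}$ and $\int_{\gamma_+}rH_I\lesssim q_I^{-1/2}$. If $rH_I$ is replaced by $\la r\ra^{-1}\la t+r\ra^{-1/2+\delta}$, the same bounds hold with exponent $-1/3$.
\end{lemma}

\begin{proof}
Consider a piece of a segment on which $\la t+r\ra\approx R$. There $\la r\ra+q_J\gtrsim R$, so $\la r\ra^{-1}q_J^{-p}\lesssim R^{-1}q_J^{-p}+\la r\ra^{-1}R^{-p}$. If $0\le p<1$ and the slope is not $c_J$, the integral of this over the piece is $O(R^{-p}\log(2+R))$. The segment $\gamma_-$ is a single such piece. On $\gamma_+$, $q_I$ is constant, and we sum over dyadic $R\gtrsim q_I$.
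\end{proof}

\begin{lemma}\label{L.john}
Let $v$ be smooth on $[0,T]\times\R^3$. Suppose that $|v(0)|\le\la r\ra^{-1/2}$, $|v'(0)|\le\la r\ra^{-3/2}$, and $|\Box_{c_I}v|\le H:=H_I+\la t\ra^{-1/2}1_{r\le2}$. Then $|v|\lesssim\la t+r\ra^{-1/2}$.
\end{lemma}

\begin{proof}
Write $c=c_I$. By the positivity of the fundamental solution, as in John \cite{J}, the source contributes at most
\[
\frac1{2cr}\int_0^t\int_{|r-c(t-s)|}^{r+c(t-s)}\rho H(s,\rho)\,d\rho\,ds\lesssim\frac1r\int_{|ct-r|}^{ct+r}\la\alpha\ra^{-1/2}d\alpha\lesssim\la t+r\ra^{-1/2}.
\]
Here we put $\alpha=cs+\rho$ and used Lemma \ref{L.char}. The mean of $\la x\ra^{-p}$ over the sphere of radius $ct$ about $x$ is $(2ctr)^{-1}\int_{|ct-r|}^{ct+r}\alpha\la\alpha\ra^{-p}d\alpha$. So Kirchhoff's formula gives the same bound for the contribution of the data.
\end{proof}

\subsection{Null form estimates}
For a speed $c$, let $|\bar\partial v|=|(\partial_t+c\partial_r)v|+r^{-1}\sum|\Omega_{ij}v|$, and let $\xi=(-c,x/r)$. Then
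\[
\partial_\alpha v=\xi_\alpha\partial_rv+O(|\bar\partial v|),\qquad\partial_\alpha\partial_\beta v=\xi_\alpha\xi_\beta\partial_r^2v+O(|\bar\partial\partial v|).
\]
By \eqref{i.3}, if $c_I=c_J=c_K=c$, the part of $Q^I$ with these indices is therefore
\begin{equation}\label{d.1}
\lesssim\sum_{|\alpha|,|\beta|\le1}\big(|\bar\partial\partial^\alpha u^J||\partial\partial^\beta u^K|+|\partial\partial^\alpha u^J||\bar\partial\partial^\beta u^K|\big).
\end{equation}

\section{Global existence}

We now prove Theorem \ref{main}, with $t_0=0$. Let $M$ be the largest of the integers given by Lemma \ref{L.led} for the speeds $c_I$, and let $n_0=\max(k,M+1)+2$. Fix $N$ so that $5n_0/(N-4)\le\delta$.

\subsection{Preliminaries}
By \eqref{i.4}, Sobolev's lemma on dyadic annuli, and the equation, we have $I_N\lesssim\varepsilon$ and
\begin{equation}\label{g.1}
\la r\ra^{1/2}|Z^\alpha u(0)|+\la r\ra^{3/2}|Z^\alpha u'(0)|\lesssim\varepsilon,\qquad|\alpha|\le n_0+3 .
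\end{equation}
Here we used that $f\to0$. Multiplying the data by $1-\chi(r/R)$, with $R$ large, increases $\varepsilon$ by at most a fixed factor. By finite propagation speed, it suffices to prove the theorem for compactly supported data, with constants independent of the support.

The flow of $Y$ straightens $\Omega$ on bounded time intervals. It turns \eqref{i.2} into a symmetric quasilinear Dirichlet problem on a fixed domain, with positive definite spatial part. The standard local theory applies; see \cite[\S9]{KSS} and \cite{Ko}. It gives a unique smooth solution, which continues as long as $u'$ stays small and $E_N$ stays bounded. For small $\varepsilon$ the solution exists on $[0,1]$ and $\N_N(1)\lesssim\varepsilon$. By energy estimates in domains of dependence, the bounds \eqref{g.1} persist there for $|\alpha|\le k$.

Assume that on $[0,T]$, where $T\ge1$, we have for all $I$
\begin{equation}\label{g.2}
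\la t+r\ra^{1/3}\big(|u|+1_{r\ge2}\,r\,|(\partial_t+c_I\partial_r)u^I|\big)+\la r\ra q_I^{1/3}\sum_{|\alpha|\le k}|Z^\alpha\partial u^I|\le A\varepsilon .
\end{equation}
We take $A$ large, and then $\varepsilon$ so small that $A^2\varepsilon\le1$. Implicit constants do not depend on $A$. We shall show:
\begin{enumerate}
\item[(i)] $\N_N(t)\lesssim A\varepsilon\la t\ra$ for $t\le T$;
\item[(ii)] $|u|\lesssim\varepsilon\la t+r\ra^{-1/2}$, and \eqref{g.2} holds with $A$ replaced by $CA^{1/2}$.
\end{enumerate}
The theorem follows from these by continuity.

A \emph{cell} is the part of $\Omega$ over a unit time interval in $[0,T]$ where $r\le2$, or where $j\le r\le j+1$ for some $j\ge2$. On a cell of the second kind, the fields $Z$ define Sobolev norms that are uniformly equivalent to those of $[0,1]^2\times S^2$, once the measure is normalized. So the Sobolev, Gagliardo-Nirenberg and interpolation inequalities hold uniformly on cells. All our weights are essentially constant on each cell.

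\subsection{High order energy}
Take $h^{IJ,\alpha\beta}=-B^{IJ,\alpha\beta}_{K,\gamma}\partial_\gamma u^K$. Since $\la r\ra^{-1}q_I^{-1/3}\lesssim m$, \eqref{g.2} gives \eqref{e.1} with $\eta=CA\varepsilon$.

The fields $Z$ commute with $\Box$. So for $|\alpha|\le N$, $PZ^\alpha u$ is a sum of products $Z^\beta u'\,Z^\gamma u'$ with $|\beta|,|\gamma|\le N$ and $|\beta|+|\gamma|\le N+1$. On a cell, the Gagliardo-Nirenberg inequality bounds such a product in $L^2$ by
\[
C\sum_{|\beta|\le1}\|Z^\beta u'\|_\infty\sum_{|\gamma|\le N}\|Z^\gamma u'\|_{L^2}.
\]
Hence $\F_N\lesssim A\varepsilon\G_N$, and clearly $\F_0\lesssim A\varepsilon\G_0$. For $j=0,N$ and $1\le t\le T$ we obtain
\[
\E_j\lesssim\varepsilon^2+A\varepsilon\,\G_j^2\lesssim\varepsilon^2+A\varepsilon\Big(\N_j(t)^2+\int_0^t\frac{\N_j(s)^2}{\la s\ra}\,ds\Big).
\]
By \eqref{g.2}, $\Lambda_0(t)^2\lesssim(A\varepsilon)^2\la t\ra$. If $A\varepsilon$ is small, \eqref{e.5} and Gronwall's inequality give $\N_0(t)^2\lesssim(A\varepsilon)^2\la t\ra$. Then \eqref{e.12} gives
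\[
\N_N(t)^2\lesssim(A\varepsilon)^2\la t\ra^2+A\varepsilon\int_0^t\frac{\N_N(s)^2}{\la s\ra}\,ds,
\]
and Gronwall's inequality proves (i).

\subsection{Low order bounds}
Let $\phi$ be one of $u$, $(\partial_t+c_I\partial_r)u^I$ (for $r\ge2$), and $Q^I/(A\varepsilon)$. By (i) and Sobolev's lemma on cells, $|Z^\alpha\phi|\lesssim A\varepsilon\la t+r\ra^2$ for $|\alpha|\le N-4$. Suppose that $|\phi|\lesssim A'\varepsilon w$ on a cell, where $1\le A'\le A$ and $\la t+r\ra^{-3}\lesssim w\lesssim1$. Interpolation with exponent $n_0/(N-4)\le\delta/5$ then gives
\begin{equation}\label{g.3}
|Z^\alpha\phi|\lesssim(AA')^{1/2}\varepsilon\,w\,\la t+r\ra^\delta,\qquad|\alpha|\le n_0 .
\end{equation}

\emph{The nonlinearity.} By \eqref{g.2} and \eqref{g.3}, for $r\ge2$ and $|\alpha|\le1$,
\[
|\bar\partial\partial^\alpha u^I|\lesssim A\varepsilon\,r^{-1}\la t+r\ra^{-1/3+\delta},
\]
where $\bar\partial$ is formed with the speed $c_I$. If $c_J\ne c_K$, then $q_J+q_K\gtrsim\la t+r\ra$, so
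\[
q_J^{-1/3}q_K^{-1/3}\lesssim\la t+r\ra^{-1/3}\big(q_J^{-1/3}+q_K^{-1/3}\big).
\]
For $r\le2$, every $q_J$ is comparable to $\la t+r\ra$. Together with \eqref{d.1}, these bounds show that $|Q^I|\lesssim(A\varepsilon)^2\la t+r\ra^{-\delta}H_I$. By \eqref{g.3} and $A^2\varepsilon\le1$,
\begin{equation}\label{g.4}
|Z^\alpha Q^I|\lesssim\varepsilon H_I,\qquad|\alpha|\le n_0 .
\end{equation}

\emph{The solution.} Write $\chi=\chi(r)$. Let $v^I$ solve $\Box_{c_I}v^I=\chi Q^I$ in $[0,T]\times\R^3$ with data $\chi(f^I,g^I)$. By \eqref{g.1}, \eqref{g.4} and Lemma \ref{L.john},
\[
|\partial^\alpha v|\lesssim\varepsilon\la t+r\ra^{-1/2},\qquad|\alpha|\le M+1 .
\]
The function $w=u-\chi v$ vanishes on $\partial\Omega$. Its data and $\Box w=(1-\chi^2)Q-[\Box,\chi]v$ are supported in $r\le2$, and the derivatives of $\Box w$ up to order $M$ are $O(\varepsilon\la t\ra^{-1/2})$. By Lemma \ref{L.led}, $|u|+|u'|\lesssim\varepsilon\la t\ra^{-1/2}$ for $r\le2$.

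We can now apply Lemma \ref{L.john} to $\chi u$, whose source is $\chi Q+[\Box,\chi]u$. This gives $|u|\lesssim\varepsilon\la t+r\ra^{-1/2}$ everywhere. By \eqref{g.3} with $A'=1$,
\begin{equation}\label{g.5}
|Z^\alpha u|\lesssim A^{1/2}\varepsilon\la t+r\ra^{-1/2+\delta},\qquad|\alpha|\le n_0 .
\end{equation}

\emph{The derivatives.} For $r\le2$, \eqref{g.5} already gives (ii). For $r\ge2$, let $|\alpha|\le k$ and $\Psi=r\chi Z^\alpha u^I$. Then
\[
(\partial_t^2-c_I^2\partial_r^2)\Psi=r\chi Z^\alpha Q^I+r[\Box_{c_I},\chi]Z^\alpha u^I+\frac{c_I^2\chi}r\sum_{i<j}\Omega_{ij}^2Z^\alpha u^I .
\]
By \eqref{g.4} and \eqref{g.5}, the right side is
\[
O\big(\varepsilon rH_I+A^{1/2}\varepsilon\la r\ra^{-1}\la t+r\ra^{-1/2+\delta}\big).
\]
Moreover $\Psi=0$ for $r\le1$, and $|\partial_{t,r}\Psi(0)|\lesssim\varepsilon\la r\ra^{-1/2}$ by \eqref{g.1}. Integrating along $\gamma_-$ and $\gamma_+$ and using Lemma \ref{L.char}, we get
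\[
|(\partial_t+c_I\partial_r)\Psi|\lesssim A^{1/2}\varepsilon\la t+r\ra^{-1/3},\qquad|(\partial_t-c_I\partial_r)\Psi|\lesssim A^{1/2}\varepsilon\,q_I^{-1/3}.
\]
The terms $Z^\alpha u$ and $\Omega_{ij}Z^\alpha u$, which are needed to recover $r\,\partial Z^\alpha u$ from these, are bounded by \eqref{g.5}. This proves (ii), and with it Theorem \ref{main}. \qed

\end{document}
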